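# Sharp asymptotics for the homogeneous complex Monge–Ampère equation on ALE Kähler manifolds over arbitrary bordered Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that on the product of an ALE Kähler manifold and a disc, the solution of the homogeneous complex Monge–Ampère equation with boundary data of order $r^{-\gamma}$ is smooth near infinity and decays like the data. Xiao and Yao showed that this fails for the annulus, that is, for geodesics. We prove that over every bordered Riemann surface the conclusion holds up to a remainder $O(e^{-cr^{\gamma+2}})$, and that the exponent $\gamma+2$ is optimal. We also obtain a complete asymptotic expansion. The result holds on asymptotically conical manifolds and for all $\gamma>-2$. For geodesics with decaying endpoints on ALE manifolds, the set in $\{r>R\}$ where the metric degenerates has volume $O(e^{-cR^{\gamma+2}})$, and this exponent is again optimal.

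## 1. Introduction

### Setting

Let $(X,\omega)$ be a complete Kähler manifold of dimension $n$, with Riemannian metric $g$. We assume that $X$ is *asymptotically conical* (AC). This means that outside a compact set it is diffeomorphic to the end of a Riemannian cone $(C,g_C)$ with smooth compact link, and $|\nabla^k(g-g_C)|=o(r^{-k})$ for all $k\ge0$. Here $r\ge1$ is a smooth extension of the cone radius. ALE manifolds are the case $C=\mathbb C^n/\Gamma$.

Let $\Sigma$ be a compact connected Riemann surface with nonempty smooth boundary and interior $\Sigma^\circ$. Fix a smooth conformal metric on it. For $\beta\in\mathbb R$, let $C^\infty_\beta(X\times\Sigma)$ be the space of functions $\phi$, smooth up to the boundary, with
$$|\nabla_X^k\nabla_\Sigma^m\phi|\le C_{k,m}\,r^{\beta-k}\qquad\text{for all }k,m\ge 0.$$
Define $C^\infty_\beta(X\times\partial\Sigma)$ in the same way. Throughout,
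$$\gamma>-2,\qquad \sigma=\gamma+2,\qquad \Psi\in C^\infty_{-\gamma}(X\times\partial\Sigma),\qquad \omega+i\partial\bar\partial\,\Psi(\cdot,\tau)\ge0 .$$
Let $\Omega$ be the pullback of $\omega$ to $X\times\Sigma$. We study the Dirichlet problem
$$(\Omega+i\partial\bar\partial\Phi)^{n+1}=0,\qquad \Omega+i\partial\bar\partial\Phi\ge0,\qquad \Phi|_{X\times\partial\Sigma}=\Psi. \tag{1.1}$$
Let $H(x,\cdot)$ be the harmonic extension of $\Psi(x,\cdot)$. By *the solution* we mean the Perron envelope
$$\Phi=\sup\{W:\ W\text{ is }\Omega\text{-psh on }X\times\Sigma^\circ,\ W\le H\}.$$
It solves (1.1) by Lemma 2.1. For $\gamma\ge0$, replacing $W$ by $\max(W,\inf\Psi)$ shows that $\Phi$ is the bounded envelope used in [Y1, XY].

If $\Sigma=\{1\le|\tau|\le e\}$ and $\Psi$ equals $\psi_0,\psi_1$ on the two circles, then $\Phi(\cdot,\tau)=\varphi_{\log|\tau|}$, where $\varphi_t$ is the weak geodesic from $\psi_0$ to $\psi_1$.

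### Previously known results

* **The disc.** Yao [Y1, Theorem B] proved that if $X$ is ALE, the data decay, and $\Sigma$ is a disc, then $\Phi$ is of class $C^\infty_{-\gamma}$ outside a compact set. The sequel [Y3] gives a local version, with applications to ALF and asymptotically complex hyperbolic ends. It is again restricted to the disc.
* **Geodesics.** On ALE manifolds, Yao [Y2] proved a global unweighted $C^{1,1}$ bound. The same paper proves weighted estimates for $\varepsilon$-geodesics, with constants depending on $\varepsilon$. For $\gamma>2n-4$, [Y4] proves that the Mabuchi functional is finite and convex along weak geodesics.
* **An obstruction.** Xiao and Yao [XY, Theorem B] constructed geodesics whose metrics degenerate on open sets arbitrarily far out. On $\mathbb C^n$ their endpoints are Schwartz functions. Thus the disc theorem is false for the annulus.
* **Compact manifolds.** For globally small data there are regularity and nondegeneracy theorems of Donaldson [D], Chen–Feldman–Hu [CFH] and Hu [Hu].

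These results leave open how much of the disc theorem survives over other surfaces.

### New results

Suppose $\omega+i\partial_X\bar\partial_X\phi=i(g_\phi)_{j\bar k}\,dz^j\wedge d\bar z^k$ is positive. Define $\mathcal T\phi$ by solving, on each $\{x\}\times\Sigma$, the linear problem
$$(\mathcal T\phi)_{\tau\bar\tau}=g_\phi^{j\bar k}\phi_{j\bar\tau}\phi_{\tau\bar k},\qquad \mathcal T\phi|_{\partial\Sigma}=\Psi .$$
Put $\Phi_1=H$ and $\Phi_{j+1}=\mathcal T\Phi_j$. By induction, each $\Phi_j$ is defined and of class $C^\infty_{-\gamma}$ outside a compact set.

**Theorem 1.** *For every $X,\Sigma,\gamma,\Psi$ as above there are $c,C>0$ and a decomposition*
$$\Phi=\widehat\Phi+E,\qquad \widehat\Phi\in C^\infty_{-\gamma}(X\times\Sigma),\qquad |E|\le Ce^{-cr^{\gamma+2}} .$$
*For every $j\ge1$, the difference $\widehat\Phi-\Phi_j$ is of class $C^\infty_{-\gamma-j(\gamma+2)}$ outside a compact set. If $\Sigma$ is a disc, then $E=0$ outside a compact set.*

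The last assertion recovers Yao's asymptotic theorem and extends it to AC manifolds and to unbounded data. For geodesics, the expansion begins
$$\varphi_t=(1-t)\psi_0+t\psi_1-\tfrac12t(1-t)\,|\partial(\psi_1-\psi_0)|^2_\omega+O(r^{-3\gamma-4}).$$

To differentiate the remainder we use a crude a priori bound:

> **(H)** $\Phi\in C^{1,1}_{\rm loc}(X\times\Sigma)$ and $|\nabla^2\Phi|\le Cr^A$ for some $A\geq 0$.

Yao proved (H), with $A=0$, in the following case: $X$ is ALE with $n\ge2$ and metric decay rate greater than $n-1$, $\gamma>0$, the boundary forms are Kähler, and $\Sigma$ is a smoothly bounded plane domain. See [Y2, Theorem A] for geodesics and [Y1, Theorem D] in general. We do not prove (H) in further cases, and Theorem 1 does not use it.

**Theorem 2.** *Assume (H). Then, for some $c>0$,*
$$|\nabla E|\le Ce^{-cr^{\sigma}},\qquad \nabla_X^2E\le Ce^{-cr^\sigma}g,$$
*and for every $1\le p<\infty$,*
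$$\int_{X\times\Sigma}e^{cr^\sigma}|\nabla^2E|^p+\sup_{\tau\in\Sigma}\int_{X\times\{\tau\}}e^{cr^\sigma}|\nabla_X^2E|^p<\infty .$$
*In particular, uniformly in $\tau$, the form $\omega_\tau=\omega+i\partial\bar\partial\Phi(\cdot,\tau)$ satisfies $\omega_\tau\le(1+Cr^{-\sigma})\omega$. The subset of $\{r>R\}$ where $\omega_\tau\ge(1-Cr^{-\sigma})\omega$ fails has volume at most $Ce^{-cR^{\sigma}}$.*

By [XY], the corresponding statement for $p=\infty$ is false. The rates are optimal up to the value of $c$.

**Theorem 3.** *For every $n\ge1$ and $\gamma>-2$ there are Kähler potentials $\psi_0,\psi_1\in C^\infty_{-\gamma}$ on flat $\mathbb C^n$ and a constant $C$ such that, for each $t\in(0,1)$, their geodesic has the following properties.*

1. *For every $\phi\in C^\infty_{-\gamma}(\mathbb C^n)$, we have $\sup_{r>R}|\varphi_t-\phi|\ge e^{-CR^{\sigma}}$ for all large $R$.*
2. *If $n\ge2$ and $\gamma>0$, the subset of $\{r>R\}$ where $\omega+i\partial\bar\partial\varphi_t$ is degenerate has volume at least $e^{-CR^\sigma}$ for all large $R$.*

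### Method and credit

After rescaling a ball at distance $r$, the data have size $\varepsilon=r^{-\sigma}$. We extend them to convex data on $\mathbb C^n$ and construct the leaves of this model problem over the universal cover of $\Sigma^\circ$. The leaves need not be bounded, but their BMO norm is $O(\varepsilon)$. This gives regularity of the model to an order that tends to infinity as $\varepsilon\to0$. It also shows that a leaf exits the chart only with harmonic measure $O(e^{-c/\varepsilon})$.

The description of solutions by holomorphic discs is due to Semmes [S] and Donaldson [D]. Hardy-space leaves for measurable families of convex functions appear in [BCKR]. Pluriharmonic supporting functions are used there and in [Y1]. The paper [Y1] also uses BMO, to control a loss of Hölder regularity. Bounding second differences by comparison goes back to Bedford–Taylor [BT]. The example in Theorem 3 is a quantitative variant of the harmonic-measure construction of [XY].

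## 2. The envelope and its localization

**Lemma 2.1.** *The envelope $\Phi$ solves (1.1), and $|\Phi|\le Cr^{2b}$ for some $b<1$.*

*Proof.* Choose $b\in(0,1)$ with $2b>-\gamma$, and put $\vartheta=-(r^2+M)^b$. The form $i\partial\bar\partial r^2$ is bounded, so for large $M$ the function $\vartheta$ is $\omega$-psh and $\vartheta\le\Psi$. Hence $\vartheta\le\Phi\le H$.

The upper semicontinuous regularization of $\Phi$ is a competitor, so $\Phi$ is $\Omega$-psh. It is maximal by the usual gluing argument, so its Monge–Ampère measure vanishes [BT].

Fix $\tau_0\in\partial\Sigma$ and $s\in(0,1)$. Let $\beta\in C(\Sigma)$ be harmonic, zero at $\tau_0$ and negative elsewhere. Since $\Psi=o(|\vartheta|)$ at infinity,
$$(1-s)\Psi(\cdot,\tau_0)+s\vartheta-s+M'\beta$$
is a competitor for large $M'$. Letting $s\to0$ shows that $\Phi$ attains its boundary values. ∎

### Charts

Write $B_s=\{|z|<s\}\subset\mathbb C^n$. Near a distant point $x$, the metric $r(x)^{-2}g$ has uniformly bounded geometry of every order. Such Kähler metrics have holomorphic charts of uniform size in which they are uniformly equivalent to the Euclidean metric and bounded in every $C^k$. See [TY, Proposition 1.2], or [Y1, §2.2] for ALE ends.

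Take a local potential, normalize it to be $|z|^2+O(|z|^3)$, and dilate by a fixed factor. For any given $\eta>0$ we obtain holomorphic embeddings $\iota:B_6\to X$ with $\iota(0)=x$ and $r\circ\iota\asymp r(x)$, such that
$$\iota^*\omega=\ell^2\,i\partial\bar\partial\rho,\qquad \|\rho-|z|^2\|_{C^2(B_6)}\le\eta,\qquad \|\rho\|_{C^k(B_6)}\le C_k .$$
Here $\ell$ is a fixed multiple of $r(x)$.

Fix $\chi,\kappa\in C_c^\infty(B_6)$ with values in $[0,1]$, such that $\chi=1$ on $B_5$, $\kappa=0$ on $B_3$, and $\kappa=1$ on $B_5\setminus B_4$. Put
$$\varepsilon=r(x)^{-\sigma},\qquad U=\rho+\ell^{-2}\iota^*\Phi,\qquad \psi=\chi\,\ell^{-2}\iota^*\Psi,$$
$$v=\chi(\rho-|z|^2)-\eta\kappa,\qquad \rho_0=|z|^2+v,\qquad u=\rho_0+\psi .$$
Thus $u$ is defined on $\mathbb C^n\times\partial\Sigma$, and
$$\|v\|_{C^2}\le C_n\eta,\qquad \|v\|_{C^k}\le C_k,\qquad \|\psi\|_{C^k}\le C_k\varepsilon. \tag{2.1}$$
Let $h$ be the harmonic extension of $\psi$ in $\tau$. On $B_5$ we have $\rho_0=\rho-\eta\kappa$ and $U\le\rho+h$. By Lemma 2.1, $\sup|U-\rho|\to0$ as $\varepsilon\to0$.

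We fix $\eta$ small, depending only on $n$, and always assume that $\varepsilon$ is small. In particular, the real Hessian satisfies $D_z^2u\ge I$. All constants below are independent of $x$.

### The universal cover

Let $\pi:\mathbb D\to\Sigma^\circ$ be a holomorphic universal covering, and let $\mathbb T=\partial\mathbb D$. The limit set $\Lambda\subset\mathbb T$ of the deck group is closed and has measure zero. The map $\pi$ extends continuously to $\overline{\mathbb D}\setminus\Lambda$ and sends $\mathbb T\setminus\Lambda$ to $\partial\Sigma$.

Put $d(\tau)=\operatorname{dist}(\tau,\partial\Sigma)$. The Poincaré length element is comparable to $|d\tau|/d(\tau)$, so
$$|\pi'(0)|\asymp d(\pi(0))\asymp d(\pi(\zeta))\qquad(|\zeta|\le\tfrac12). \tag{2.2}$$
We pull functions back by $\pi$ without changing notation. Constants will not depend on $\pi$, so any point of $\Sigma^\circ$ may be taken to be $\pi(0)$.

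**Lemma 2.2.** *Let $W$ be psh on $B_{9/2}\times\mathbb D$. Suppose that $W\le\rho+h$ everywhere and $W\le U$ where $|z|>4$. Then $W\le U$.*

*Proof.* Take the supremum of $W$ over the deck group and regularize. This gives a psh function $\overline W$ on $B_{9/2}\times\Sigma^\circ$. Both inequalities persist, because their right sides are upper semicontinuous. So $\ell^2(\max(\overline W,U)-\rho)$, extended by $\Phi$ outside the chart, is a competitor for $\Phi$. ∎

## 3. The convex model problem

Integrals and $L^p$ norms on $\mathbb T$ use normalized Lebesgue measure. Let $\mathcal P$ be the Poisson integral and $\Pi$ the projection onto strictly positive frequencies. Let $\mathcal H^p$ be the $\mathbb C^n$-valued Hardy space, and $\mathcal H^p_0$ its subspace of functions vanishing at $0$. We use the BMO seminorm
$$\|a\|_*=\sup_{\text{arcs }I}|I|^{-2}\int_I\int_I|a(\theta)-a(\theta')| .$$
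We need three classical facts. For the first two see [G, Chapters III and VI]; the third is the commutator theorem of [CRW].

* $\Pi$ is bounded on $L^p$ for $1<p<\infty$, and $\|\Pi a\|_*\le C\|a\|_*$.
* (John–Nirenberg) If $\int a=0$, then $|\{|a|>s\}|\le Ce^{-cs/\|a\|_*}$.
* $\|[\Pi,a]\|_{L^p\to L^p}\le C_p\|a\|_*$ for $1<p<\infty$.

### 3.1. Leaves

A *leaf* is a map $f\in\mathcal H^2$ such that $\xi(\theta)=\partial_zu(f(\theta),\theta)$ also belongs to $\mathcal H^2$. Put $N=\partial_{\bar z}(v+\psi)$, so that $\bar\xi=f+N(f,\cdot)$. Write $f=z+q$ with $z\in\mathbb C^n$ and $q\in\mathcal H_0^2$. Then $f$ is a leaf exactly when
$$q+\Pi N(z+q,\cdot)=0. \tag{3.1}$$

**Lemma 3.1.** *For each $z$, equation (3.1) has a unique solution $q_z\in\mathcal H^2_0$, and $\|q_z\|_*\le C\varepsilon$. Consequently*
$$|\{|q_z|>1\}|+\int(|q_z|-1)_+\le\delta:=Ce^{-c/\varepsilon}. \tag{3.2}$$

*Proof.* By (2.1), $N$ is $\frac12$-Lipschitz in $z$. Hence $q\mapsto-\Pi N(z+q,\cdot)$ is a contraction of $\mathcal H^2_0$. Since $v$ does not depend on $\theta$,
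$$\|\Pi N(z+q,\cdot)\|_*\le C_n\eta\|q\|_*+C\varepsilon\le\tfrac12\|q\|_*+C\varepsilon .$$
So the contraction preserves the $L^2$-closed set $\{\|q\|_*\le2C\varepsilon\}$. The John–Nirenberg inequality gives (3.2). ∎

Write $f_z=z+q_z$. If $\mu\in\operatorname{Aut}\mathbb D$ and $f$ is a leaf for $\pi$, then $f\circ\mu$ is a leaf for $\pi\circ\mu$. Hence exactly one leaf passes through each point of $\mathbb C^n\times\mathbb D$.

To a leaf $f$ we attach the pluriharmonic function
$$L_f(z,\zeta)=\mathcal P[u(f,\cdot)](\zeta)+2\operatorname{Re}\,\xi(\zeta)\cdot(z-f(\zeta)).$$
Since $D_z^2u\ge I$, its boundary values satisfy
$$L_f(z,\theta)\le u(z,\theta)-\tfrac12|z-f(\theta)|^2. \tag{3.3}$$
Define the *model solution* $F=\sup_fL_f$. By the covariance just noted, $F$ descends to $\mathbb C^n\times\Sigma^\circ$ and does not depend on $\pi$.

**Lemma 3.2.** *For every leaf $f$ we have $F(f(\zeta),\zeta)=\mathcal P[u(f,\cdot)](\zeta)$. Moreover,*
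$$-C\varepsilon^2d\le F-\rho_0-h\le0. \tag{3.4}$$

*Proof.* Let $\tilde f\in\mathcal H^2$. Since $\xi\cdot(\tilde f-f)$ is in the Hardy class $H^1$, the function $L_f(\tilde f(\zeta),\zeta)$ is the Poisson integral of its boundary values. By (3.3) it is at most $\mathcal P[u(\tilde f,\cdot)]$, with equality for $\tilde f=f$. Taking $\tilde f$ to be a leaf gives the first claim. Taking it constant gives the upper bound in (3.4).

Let $b$ be the function on $\Sigma$ with Laplacian $1$ and boundary values $0$. Then $b\ge-Cd$. Consider $S=\rho_0+h+M\varepsilon^2b$. Its spatial complex Hessian is uniformly positive, its mixed entries are $O(\varepsilon)$, and its $\tau\bar\tau$ entry is comparable to $M\varepsilon^2$. So $S$ is psh for a large fixed $M$.

Since $S-|z|^2$ is bounded and continuous, the submean inequality along $f_z$ gives
$$S(z,0)\le\lim_{s\uparrow1}\int S(f_z(s\theta),s\theta)=\int u(f_z,\cdot)=F(z,0).$$
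This is the lower bound. ∎

### 3.2. Dependence of the leaves on the base point

Let $a(\theta)$ be a measurable family of real-linear maps of $\mathbb C^n$ with $\|a\|_\infty\le\frac12$. The operator $T_a\nu=\nu+\Pi(a\nu)$ is invertible on $\mathcal H_0^2$, with inverse of norm at most $2$.

**Lemma 3.3.** *For $2\le p<\infty$ there is $c_p>0$ such that, if $\|a\|_*\le c_p$, then $\|\nu\|_p\le4\|T_a\nu\|_p$ for all $\nu\in\mathcal H^2_0$.*

*Proof.* Write $a\nu=a'\nu+a''\bar\nu$ with complex matrices $a',a''$. Then $|a'|\le\frac12$. Since $\Pi\nu=\nu$ and $\Pi\bar\nu=0$,
$$T_a\nu=(1+a')\nu+[\Pi,a']\nu+[\Pi,a'']\bar\nu. \tag{3.5}$$
The commutator theorem gives the inequality for $\nu\in\mathcal H^p_0$. It also gives it for $T_{sa}$, $0\le s\le1$. By the method of continuity, $T_a$ is bijective on $\mathcal H_0^p$. Since $T_a$ is injective on $\mathcal H^2_0$, any $\nu\in\mathcal H_0^2$ with $T_a\nu\in L^p$ lies in $\mathcal H^p_0$. ∎

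For a family $w=(w_z)$ of functions on $\mathbb T$, write $\Delta_ew_z=w_{z+e}-w_z$. Fix an integer $m\ge3$. For $j\le m$, call $w$ *$j$-tame* if
$$\|\Delta_{e_1}\cdots\Delta_{e_i}w_z\|_{2m/i}\le C|e_1|\cdots|e_i|\qquad(1\le i\le j)$$
for all $z,e_1,\dots,e_i$, with a uniform constant.

**Lemma 3.4.** *If $\varepsilon$ is small in terms of $m$, then $(q_z)$ and $(f_z)$ are $m$-tame. So is $M(f_z,\cdot)$ whenever $M(y,\theta)$ has uniformly bounded $y$-derivatives of every positive order.*

*Proof.* We first show, by induction on $j$, that composition with such an $M$ preserves $j$-tameness. Let $w$ be $(j-1)$-tame; for $j=1$ this is no condition. We have
$$\Delta_{e_1}M(w_z,\cdot)=a_z\,\Delta_{e_1}w_z,\qquad a_z=\int_0^1D_yM\big((1-s)w_z+sw_{z+e_1},\cdot\big)\,ds .$$
The family $a$ is bounded. By the induction hypothesis it is $(j-1)$-tame, uniformly in $e_1$. The discrete Leibniz rule gives
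$$\Delta_{e_1}\cdots\Delta_{e_j}M(w_z,\cdot)=a_z\,\Delta_{e_1}\cdots\Delta_{e_j}w_z+\mathcal R. \tag{3.6}$$
Here $\mathcal R$ is a sum of products of an $i$-th difference of $a$ and a $(j-i)$-th difference of $w$, at shifted base points, with $1\le i\le j-1$. Hölder's inequality gives
$$\|\mathcal R\|_{2m/j}\le C|e_1|\cdots|e_j|. \tag{3.7}$$
If $w$ is $j$-tame, (3.6) and (3.7) show that $M(w,\cdot)$ is $j$-tame. Note that (3.7) used only $(j-1)$-tameness.

Now take $w=f$ and $M=N$. Then $\|a_z\|_\infty\le\frac12$. By (2.1) and Lemma 3.1,
$$\|a_z\|_*\le C\|v\|_{C^3}\sup_{z'}\|q_{z'}\|_*+C\varepsilon\le C\varepsilon .$$
Suppose $f$ is $(j-1)$-tame, and put $\nu=\Delta_{e_1}\cdots\Delta_{e_j}q_z$. Taking differences in (3.1) gives
$$T_{a_z}\nu=-\Pi(a_ze_1)\quad(j=1),\qquad T_{a_z}\nu=-\Pi\mathcal R\quad(j\ge2).$$
Lemma 3.3 with $p=2m/j$ shows that $q$, and hence $f$, is $j$-tame. ∎

### 3.3. Regularity up to the boundary

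**Proposition 3.5.** *For each $k\ge2$ there is $\varepsilon(k)>0$ such that, for $\varepsilon\le\varepsilon(k)$,*
$$\|F-\rho_0-h\|_{C^k(B_5\times\Sigma)}\le C_k\varepsilon^2 .$$
*Moreover, $F$ is psh there, its spatial complex Hessian is uniformly positive, and*
$$F_{\tau\bar\tau}=F^{i\bar j}F_{i\bar\tau}F_{\tau\bar j}. \tag{3.8}$$

*Proof.* We choose $J$ large in terms of $k$, and then $m$ large in terms of $J$.

*Step 1: interior estimates.* Put
$$Z(z,\zeta)=f_z(\zeta),\qquad V(z,\zeta)=\mathcal P[u(f_z,\cdot)](\zeta).$$
By Lemma 3.4, the differences of $q_z$ of order $i\le m$ are $O(|e_1|\cdots|e_i|)$ in $L^2$. On bounded sets of $z$, the same holds in $L^1$ for
$$u(f_z,\cdot)=|f_z|^2+(v+\psi)(f_z,\cdot).$$
Integrate against the Poisson kernel and its $\zeta$-derivatives. For $|\zeta|\le\frac12$, all distributional derivatives of $Z-z$ of order at most $m$ are then bounded. The same holds for $V$ on $B_6$. So both functions are bounded in $C^{m-1}$.

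We have $Z(z,0)=z$ and $F(Z(z,\zeta),\zeta)=V(z,\zeta)$. The inverse function theorem therefore bounds $F$ in $C^{m-1}(B_5\times\{|\zeta|<c_0\})$, for a uniform $c_0\in(0,\frac12)$.

Since $\pi(0)$ is arbitrary, $F$ is $C^{m-1}$ on $B_5\times\Sigma^\circ$. It is psh, being a continuous supremum of pluriharmonic functions. It is harmonic along a leaf through each point, so its full complex Hessian is degenerate.

*Step 2: interpolation.* Let $G=F-\rho_0-h$. On $B_5\times\{|\zeta|<c_0\}$ it is bounded in $C^{m-1}$, and by (2.2) and (3.4) it is $O(\varepsilon^2d(\pi(0)))$. Apply the inequality
$$\|G\|_{C^i}\le C\|G\|_{C^0}^{1-i/(m-1)}\|G\|_{C^{m-1}}^{i/(m-1)}$$
with $i\le J+1\le(m-1)/8$. Returning to $\Sigma$ by (2.2), we obtain
$$|D_z^jG|\le C\varepsilon\, d^{7/8},\qquad |D_z^j\nabla_\tau G|\le C\varepsilon\, d^{-1/8}\qquad(j\le J). \tag{3.9}$$
In particular $(F_{i\bar j})$ is uniformly positive, and (3.8) follows from Step 1.

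*Step 3: elliptic regularity on $\Sigma$.* Equation (3.8) reads
$$G_{\tau\bar\tau}=F^{i\bar j}(h+G)_{i\bar\tau}(h+G)_{\tau\bar j}.$$
By (3.9), the $z$-derivatives of the right side up to order $J-2$ are $O(\varepsilon^2d^{-1/4})$. Hence they are $O(\varepsilon^2)$ in $L^3(\Sigma)$. Also $D^j_zG(z,\cdot)$ tends to $0$ at $\partial\Sigma$. The $W^{2,3}$ estimate for the Dirichlet problem gives
$$\|D_z^jG(z,\cdot)\|_{C^{1,1/3}(\Sigma)}\le C\varepsilon^2\qquad(j\le J-2).$$
Suppose such a bound holds in $C^{l,1/3}$ for $j\le J'$. Then the $z$-derivatives of the right side up to order $J'-2$ are $O(\varepsilon^2)$ in $C^{l-1,1/3}$. Schauder's estimate gives the bound in $C^{l+1,1/3}$ for $j\le J'-2$.

After finitely many steps, all derivatives of $G$ of order at most $k+1$ are $O(\varepsilon^2)$ on $B_5\times\Sigma^\circ$. So $G$ extends to the boundary with the stated $C^k$ bound. ∎

### 3.4. The disc

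**Proposition 3.6.** *If $\Sigma=\overline{\mathbb D}$, then for all $\varepsilon$ below a fixed threshold every leaf has oscillation at most $C\varepsilon$, and $F$ is smooth up to the boundary.*

*Proof.* Take $\pi=\mathrm{id}$. The function $q_{z,s}(\theta)=q_z(e^{is}\theta)$ solves (3.1) with $N(y,e^{is}\theta)$ in place of $N(y,\theta)$. The contraction property gives $\|q_{z,s}-q_z\|_2\le C\varepsilon|s|$. Hence $q_z$ is $O(\varepsilon)$ in $W^{1,2}(\mathbb T)\subset C^{1/2}(\mathbb T)$. This proves the first claim.

Now repeat the proof of Lemma 3.4 with parameter $(z,s)$, for the family $w=(z+q_{z,s},s)$ and the function $M(y,s,\theta)=N(y,e^{is}\theta)$. The coefficients $a$ are bounded in $C^{1/2}$. So the commutators in (3.5) have kernels $O(|\theta-\theta'|^{-1/2})$, and by Young's inequality they map $L^2$ to every $L^p$, $p<\infty$. Thus (3.5) gives
$$\|\nu\|_p\le2\|T_a\nu\|_p+C_p\|\nu\|_2\le C_p'\|T_a\nu\|_p\qquad(2\le p<\infty)$$
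with no further restriction on $\varepsilon$. The family is therefore $m$-tame for every $m$.

By Sobolev embedding, $q_z(\theta)$ is smooth in $(z,\theta)$ with uniformly bounded derivatives. So $Z$ and $V$ are smooth on $\mathbb C^n\times\overline{\mathbb D}$. Interpolation gives $|D_zZ-I|\le C\varepsilon^{1/2}$, so each $Z(\cdot,\zeta)$ is a diffeomorphism. Since $F(Z,\zeta)=V$, the function $F$ is smooth. ∎

## 4. Comparison with the true solution

From now on $\varepsilon\le\varepsilon(3)$, and $\delta\le1$ is as in (3.2).

**Proposition 4.1.** *For small $\varepsilon$ we have $0\le U-F\le\delta$ on $B_1\times\Sigma$. If $\Sigma$ is a disc, then $U=F$ there.*

*Proof.* We know that $U=\rho+o(1)$ and $F=\rho-\eta\kappa+O(\varepsilon)$ on $B_5$. Hence
$$F\le U-\eta/2\qquad\text{for }4\le|z|<5. \tag{4.1}$$
Also $F\le\rho+h$. Lemma 2.2 gives $F\le U$.

On $B_3$ we have $\rho=\rho_0$, so (3.4) gives
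$$U-F\le C\varepsilon^2d\le\tfrac14. \tag{4.2}$$
Fix $z_0\in B_1$ and write $f=z_0+q$ for its leaf. The nonnegative harmonic function $P=\mathcal P[(|q|-1)_+]$ satisfies $P\ge|q|-1$ on $\mathbb D$. On the open set $\{|q|<2\}\subset\mathbb D$, the leaf lies in $B_3$, and
$$w(\zeta)=(U-F)(f(\zeta),\zeta)-P(\zeta)$$
is subharmonic by Lemma 3.2. By (4.2), $w<0$ where $|q|>3/2$.

Therefore $\max(w,0)$, extended by zero, is a bounded subharmonic function on $\mathbb D$. By (4.2) it tends to $0$ at every point of $\mathbb T\setminus\Lambda$. Since $\Lambda$ has measure zero, it vanishes identically. Thus
$$(U-F)(z_0,\pi(0))\le P(0)\le\delta .$$
For the disc, Proposition 3.6 gives $P=0$. ∎

**Proposition 4.2.** *Suppose that $U\in C^{1,1}(B_5\times\Sigma)$ and $|D^2U|\le K$, with $K\ge1$. Put $E_0=U-F$. Then on $B_1\times\Sigma$,*
$$|DE_0|\le CK\delta^{1/2},\qquad D_z^2E_0\le CK^2\delta^{1/2}I,$$
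*and*
$$\sup_\tau\int_{B_1}|D_z^2E_0|^2+\int_{B_{1/2}\times\Sigma}|D^2E_0|^2\le CK^3\delta^{1/2}.$$

*Proof.* The gradient bound follows by interpolation from $|E_0|\le\delta$ and $|D^2E_0|\le CK$.

For the upper Hessian bound, fix $z_0\in B_1$, its leaf $f=z_0+q$, and a unit vector $e\in\mathbb C^n$.

*Step 1: a holomorphic variation.* The functions $\nu_s=(f_{z_0+se}-f)/s$ satisfy $\nu_s(0)=e$, and $\|\nu_s\|_4\le C$ by Lemma 3.4. Taylor expansion of $F(z_0+se,0)=\int u(f+s\nu_s,\cdot)$ gives
$$F(z_0+se,0)=F(z_0,0)+2s\operatorname{Re}\xi(0)\cdot e+\frac{s^2}2\int D_z^2u(f,\cdot)[\nu_s,\nu_s]+O(s^3).$$
Since $F$ is $C^2$, the last integral tends to $D_z^2F(z_0,0)[e,e]$. Taking a Fejér mean of a suitable $\nu_s$, we get a holomorphic polynomial $\nu$ with
$$\nu(0)=e,\qquad\|\nu\|_4\le C,\qquad\int D_z^2u(f,\cdot)[\nu,\nu]\le D_z^2F(z_0,0)[e,e]+\delta. \tag{4.3}$$

*Step 2: a competitor.* Let $\lambda=\delta^{-1/2}$. With $C_1$ a large constant, define on $\mathbb T$
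$$Q=\tfrac12D_z^2u(f,\cdot)[\nu,\nu]+C_1|\nu|^2\mathbf 1_{\{|q|>1\}}+C_1K^2\lambda^{-1}|\nu|^4+\delta .$$
For small $s>0$, the following functions are psh on $B_{9/2}\times\mathbb D$:
$$U_s(z,\zeta)=\tfrac12\big(U(z+s\nu(\zeta),\zeta)+U(z-s\nu(\zeta),\zeta)\big),$$
$$W=(1-\lambda s^2)U_s+\lambda s^2L_f-s^2\mathcal P[Q].$$
We check the two hypotheses of Lemma 2.2.

First let $|z|>4$. Using $L_f\le F$, (4.1) and $\mathcal P[|\nu|^4]\ge|\nu|^4$, we get
$$W-U\le s^2\big(\tfrac12K|\nu|^2-\tfrac12\lambda\eta-C_1K^2\lambda^{-1}|\nu|^4\big)\le0,$$
provided $C_1\ge1/(8\eta)$.

Next we check $W\le\rho+h$. For fixed $z$, the function $W(z,\cdot)$ is a bounded subharmonic function plus a Poisson integral. So it suffices to check the inequality almost everywhere on $\mathbb T$.

There $U=\rho+\psi\ge u$, with equality on $B_3$. Hence
$$|D_z^2U(z,\theta)-D_z^2u(f(\theta),\theta)|\le C\big(|z-f|+\mathbf 1_{\{|q|>1\}}\big).$$
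Taylor's formula and (3.3) give, for large $C_1$,
$$\frac{W-U}{s^2}\le C|\nu|^2|z-f|-\frac\lambda2|z-f|^2-\frac{C_1}{\lambda}|\nu|^4-\delta+O(s)\le-\delta+O(s).$$
The term $O(s)$ depends on $\nu$ and $\lambda$, but is uniform in $(z,\theta)$. So the inequality holds for small $s$.

*Step 3: the upper Hessian bound.* Lemma 2.2 gives $W(z_0,0)\le U(z_0,0)$. Since $L_f(z_0,0)=F(z_0,0)\ge U(z_0,0)-\delta$, we obtain from (3.2) and (4.3)
$$\limsup_{s\to0}\frac{U(z_0+se,0)+U(z_0-se,0)-2U(z_0,0)}{s^2}\le2\lambda\delta+2\int Q\le D_z^2F(z_0,0)[e,e]+CK^2\delta^{1/2}.$$
This is the upper bound for $D_z^2E_0$.

*Step 4: the integral bounds.* The matrix $CK^2\delta^{1/2}I-D_z^2E_0$ is nonnegative. By the divergence theorem and the gradient bound, its trace has integral $O(K^2\delta^{1/2})$ over $B_1$. Hence $\int_{B_1}|D_z^2E_0|\le CK^2\delta^{1/2}$. Multiplying by the bound $|D^2E_0|\le CK$ gives the estimate on each slice.

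Over a coordinate disc or half-disc of $\Sigma$, let $Y=\partial_\tau+Y^j\partial_j$ span the kernel of $\partial\bar\partial F$. Its coefficients are bounded in $C^1$. We have
$$\partial\bar\partial E_0(Y,\bar Y)=\partial\bar\partial U(Y,\bar Y)\ge0.$$
One integration by parts bounds the integral of this function by $C\|E_0\|_{C^1}$. The Cauchy–Schwarz inequality for the semipositive Levi form of $U$ gives
$$|\partial\bar\partial E_0(Y,\partial_{\bar j})|^2=|\partial\bar\partial U(Y,\partial_{\bar j})|^2\le CK\,\partial\bar\partial U(Y,\bar Y).$$
Together with the slice estimate, this yields $\int_{B_1\times\Sigma}|\partial\bar\partial E_0|^2\le CK^3\delta^{1/2}$. Since $E_0=0$ on $B_1\times\partial\Sigma$, the $W^{2,2}$ estimate for the product Laplacian finishes the proof. ∎

## 5. Proofs of Theorems 1 and 2

Choose charts $\iota_i$ as in Section 2, centred at points $x_i\to\infty$, such that the sets $\iota_i(B_{1/4})$ cover a neighbourhood of infinity. We may take boundedly many centres in each dyadic shell. Choose cutoffs $\chi_i\ge0$ supported in $\iota_i(B_{1/2})$, with $|\nabla^k\chi_i|\le C_kr^{-k}$ and $\sum\chi_i=1$ near infinity. A subscript $i$ denotes the objects attached to the $i$-th chart.

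We may assume that $\varepsilon(k)$ decreases in $k$. Since $\varepsilon_i\to0$, there are integers $k_i\ge3$ with $k_i\to\infty$ and $\varepsilon_i\le\varepsilon(k_i)$. Choose smooth functions $\widetilde F_i$ with
$$\|\widetilde F_i-F_i\|_{C^{k_i}(B_1\times\Sigma)}\le e^{-1/\varepsilon_i}.$$
If $\Sigma$ is a disc, take $\widetilde F_i=F_i$, as Proposition 3.6 allows. Define
$$\widehat\Phi=\sum_i\chi_i\,\ell_i^2(\widetilde F_i-\rho_i),\qquad E=\Phi-\widehat\Phi .$$
Near infinity,
$$E=\sum_i\chi_i\,\ell_i^2(U_i-\widetilde F_i). \tag{5.1}$$

*Proof of Theorem 1.* Fix $k$. For all but finitely many $i$, Proposition 3.5 gives $\|\widetilde F_i-\rho_i\|_{C^k(B_1\times\Sigma)}\le C_k\varepsilon_i$. Since $\ell_i^2\varepsilon_i\asymp r^{-\gamma}$, we get $\widehat\Phi\in C^\infty_{-\gamma}$.

Proposition 4.1 and (5.1) give $|E|\le Ce^{-cr^\sigma}$, after decreasing $c$ to absorb powers of $r$. For the disc they give $E=0$ near infinity.

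It remains to prove the expansion. The operator $\mathcal T$ commutes with the rescaling. On $B_1\times\Sigma$, the function $\phi=F-\rho$ is a fixed point of the rescaled operator by (3.8), and $\|\phi-h\|_{C^k}\le C_k\varepsilon^2$. If $\phi$ and $\phi'$ are $O(\varepsilon)$ in $C^{k+2}$, the definition of $\mathcal T$ gives
$$\|\mathcal T\phi-\mathcal T\phi'\|_{C^k}\le C\varepsilon\|\phi-\phi'\|_{C^{k+2}}.$$
By induction, for $\varepsilon$ small in terms of $j$ and $k$,
$$\|\phi-\ell^{-2}\iota^*\Phi_j\|_{C^k}\le C_{j,k}\,\varepsilon^{j+1}.$$
Since $\ell^2\varepsilon^{j+1}\asymp r^{-\gamma-j\sigma}$, summing with the cutoffs proves the claim. ∎

*Proof of Theorem 2.* Under (H), Proposition 4.2 applies in each chart, with $K$ bounded by a fixed power of $r(x_i)$. Differentiate (5.1). The terms containing derivatives of the cutoffs or Christoffel symbols involve at most one derivative of $U_i-\widetilde F_i$, so they are exponentially small.

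Since $\chi_i\ge0$, we obtain both pointwise bounds. Summing over the charts gives the integral bounds for $p=2$. After decreasing $c$ once more, the case $p>2$ follows from the polynomial bound on $\nabla^2E$. The case $p<2$ follows from Hölder's inequality and polynomial volume growth.

Finally, $|\nabla_X^2\widehat\Phi|\le Cr^{-\sigma}$. This gives the upper bound for $\omega_\tau$. The lower bound holds wherever $|\nabla_X^2E|\le r^{-\sigma}$, and Chebyshev's inequality bounds the volume of the remaining set. ∎

## 6. Proof of Theorem 3

Use coordinates $(z,w)\in\mathbb C\times\mathbb C^{n-1}$, with $z=x+iy$. Put
$$r=(1+|z|^2+|w|^2)^{1/2},\qquad \rho=y^2+\tfrac12|w|^2 .$$
Then $\omega=i\partial\bar\partial\rho$ is flat. We write $u_t=\rho+\varphi_t$ for the total potentials.

**The endpoints.** Let $b=\alpha r^{1-\sigma}$ and
$$u_1=(y-b)^2+\tfrac12|w|^2 .$$
Then $\psi_1=b^2-2yb\in C^\infty_{-\gamma}$. Fix $\alpha>0$ so small that $u_1$ is uniformly strictly psh and $|Db|\le1/10$.

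Let $B$ be the ball of radius $\alpha/4$ about $p=(i\alpha/2,0)$. Its closure lies in $\{0<y<b\}$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $p$. For small $\beta>0$, the functions
$$v_1=\rho+\beta\chi\log|\cdot-p|,\qquad v_2=\tfrac12(y-\alpha/2)^2+\tfrac12|w|^2$$
are strictly psh. We have $v_1>v_2$ on $\partial B$, and $v_1\to-\infty$ at $p$.

Let $u_0$ be a regularized maximum of $v_1$ and $v_2$ in $B$, with small regularization parameter, and let $u_0=\rho$ outside $B$. Then $u_0$ is smooth and strictly psh, and $\psi_0=u_0-\rho$ has compact support. Also $u_0\ge\frac12|w|^2$, and $u_0=v_2$ near $p$. So there is a small $s_0>0$ such that, with $S=[-s_0,s_0]+i\alpha/2$,
$$u_0(z,w)=\tfrac12|w|^2\qquad\text{for }z\in\mathbb R\cup S,\ |w|\le s_0 .$$

The envelope is rotation invariant in $\tau$, so $u_t$ is convex in $t$. Since $\frac12|w|^2-\rho$ is a competitor,
$$\tfrac12|w|^2\le u_t\le(1-t)u_0+tu_1. \tag{6.1}$$

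**The contact set.** Fix $|w|\le s_0$. The channel $D_w=\{z:0<y<b(z,w)\}$ lies between the real axis and a smooth graph. Define two bounded harmonic functions:

* $t_+$ on $D_w$, with boundary values $1$ on the graph and $0$ on $\mathbb R$;
* $t_-$ on $D_w\setminus S$, with boundary values $1$ on the graph and $0$ on $\mathbb R\cup S$.

Then $0<t_-<t_+<1$ on $D_w\setminus S$.

Locally $t_\pm=\log|\tau(z)|$ with $\tau$ holomorphic. Hence the functions
$$z\mapsto u_{t_\pm(z)}(z,w)-\tfrac12|w|^2$$
are subharmonic. By (6.1) they are nonnegative, tend to $0$ at every finite boundary point, and are $O(1+|z|^2)$.

Since $b=o(r)$, we have $\operatorname{Re}z^4\ge|z|^4/2$ far out in $D_w$. Comparison with small multiples of $\operatorname{Re}z^4+C$ shows that both functions vanish. By convexity in $t$ and (6.1),
$$\varphi_t(z,w)=-y^2\qquad\text{whenever }t_-(z)\le t\le t_+(z). \tag{6.2}$$

**Its size.** For real $x$, let $b_x=b(x,w)$ and $z_x=x+ib_x/2$. For large $x$, the disc of radius $b_x/3$ about $z_x$ lies in $D_w\setminus S$. Harnack's inequality for the positive harmonic function $t_+-t_-$ gives
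$$\Big|\frac d{dx}\log(t_+-t_-)(z_x)\Big|\le\frac{C}{b_x}\le Cx^{\sigma-1}.$$
Hence $(t_+-t_-)(z_x)\ge c(w)e^{-C_1x^\sigma}$, with $c(w)>0$ and $C_1$ independent of $w$.

As $x\to\infty$, the rescaled channels $(D_w-x)/b_x$ converge smoothly on compact sets to the strip $\{0<\operatorname{Im}\zeta<1\}$. Both rescaled functions $t_\pm$ converge to $\operatorname{Im}\zeta$, the only bounded harmonic function with the limiting boundary values.

Fix $t\in(0,1)$. For large $x$ there is therefore a point $z_x^*=x+i(t+o(1))b_x$ at which $t_++t_-=2t$. By Harnack's inequality,
$$(t_+-t_-)(z_x^*)\ge c(w,t)e^{-C_1x^\sigma}.$$
Also $|Dt_\pm|\le C(t)/b_x$ on a disc about $z_x^*$ of radius comparable to $b_x$. Consequently, for $x\ge x_0(w,t)$, the identity $\varphi_t=-y^2$ of (6.2) holds on the closed disc about $z_x^*$ of radius
$$a_x=e^{-2C_1x^\sigma}.$$

**Conclusion.** Let $\phi\in C^\infty_{-\gamma}$. For large $x$ we have $\partial_y^2(\varphi_t-\phi)\le-1$ on this disc. A second difference along its vertical diameter gives $\sup|\varphi_t-\phi|\ge a_x^2/4$ there. Taking $w=0$ and $x=R+1$ proves (1).

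The constant $C_1$ does not depend on $w$ or $t$. Integrating the areas of these discs over $|w|\le s_0$ and using Fatou's lemma gives, for large $R$,
$$\operatorname{Vol}\big(\{\varphi_t=-y^2\}\cap\{r>R\}\big)\ge e^{-CR^\sigma}.$$
If $n\ge2$ and $\gamma>0$, then $u_t\in C^{1,1}_{\rm loc}$ by [Y2, Theorem A]. Almost everywhere on this set, its Hessian equals that of $\frac12|w|^2$, whose Levi form is degenerate. This proves (2). ∎
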